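\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Diff}{\mathrm{Diff}}

\begin{document}

\title[Trivial centralizer by congruences]{A congruence approach to $C^1$ open sets of diffeomorphisms with trivial centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bakker and Fisher that the tori of dimension $2$, $3$, and $4$ carry nonempty $C^1$ open sets of diffeomorphisms with trivial centralizer. Working with matrices congruent to the identity modulo $3$ removes the algebraic number theory, the tables of units, and the periodic points of higher period from the proof. A separate argument extends the theorem to every torus of dimension at least $2$.
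\end{abstract}

\maketitle

\section{Introduction}

Smale's centralizer problem \cite{Sma} asks whether a typical diffeomorphism has any symmetries besides its own iterates. Let $M$ be a compact smooth manifold. The centralizer of $f\in\Diff^r(M)$ is
\[ Z(f)=\{g\in\Diff^r(M): gf=fg\}, \]
and it is called trivial when it equals $\langle f\rangle=\{f^k:k\in\Z\}$. Write $\mathcal{T}^r(M)$ for the set of $f$ whose centralizer is trivial. Smale asked whether this set is dense, residual, or even open and dense.

In higher regularity, $\mathcal{T}^r(M)$ is often known to contain open sets. This was shown by Kopell \cite{Kop} on the circle for $r\geq2$, and by Palis and Yoccoz \cite{PY} among Anosov diffeomorphisms of tori for $r=\infty$. For every $r\geq1$, Rocha and Varandas \cite{RV} obtained trivial centralizer on a residual set of transitive Anosov diffeomorphisms. When $r=1$, Bonatti, Crovisier, and Wilkinson \cite{BCW} proved that $\mathcal{T}^1(M)$ is always residual. With Vago \cite{BCVW}, they proved that its interior is never dense, and is empty on the circle. This leaves the following question.

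\begin{que}
On which compact manifolds $M$ does $\mathcal{T}^1(M)$ contain a nonempty open set?
\end{que}

Bakker and Fisher \cite{BF} answered it for three tori. Our purpose is to give a simpler proof of their result, which we call the Main Theorem.

\begin{thm}[Bakker and Fisher]\label{t.main}
If $n\in\{2,3,4\}$, then the interior of $\mathcal{T}^1(\T^n)$ is nonempty.
\end{thm}

We keep the framework of \cite{BF}. One perturbs a hyperbolic toral automorphism (HTA) $A$, conjugates the centralizer of the perturbation to a group of affine maps, and tells fixed points apart by their derivatives. The difficulty is to exclude the affine maps that are not powers of $A$. In \cite{BF} the centralizer of $A$ is computed from Dirichlet's unit theorem and from tables of integral bases and fundamental units. Its torsion, which is required to have order a power of two, is then eliminated by two arguments, one for fixed points and one for points of odd prime period. We avoid these steps by a different choice of $A$.

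The first step, in Section 2, is to define $A$ as the generator of a group of matrices congruent to $I$ modulo $3$. There is then no need to compute $A$ or to check that it has no roots. That the group is cyclic follows from two classical ideas, whose short proofs we include: the discreteness of the logarithmic embedding, which is the easy half of Dirichlet's theorem, and Minkowski's observation \cite{Min} that congruence to $I$ modulo $3$ rules out torsion.

The second step, in Section 3, uses the fact that such an $A$ fixes every point of order $3$ in $\T^n$. An automorphism that fixes all the fixed points of $A$ is therefore also congruent to $I$ modulo $3$. In Section 4 we see that this makes it a power of $A$, which proves the Main Theorem. The only result from dynamics that we quote is structural stability.

Section 5 is not needed for the Main Theorem. There we add one more open condition to reach the dimensions that \cite{BF} leaves open. We have not found the following statement in the literature.

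\begin{thm}\label{t.high}
The interior of $\mathcal{T}^1(\T^n)$ is also nonempty for every $n\geq5$.
\end{thm}

The added condition concerns a strong unstable manifold. The closest earlier work is that of Gan, Shi, Xu, and Zhang \cite{GSXZ}. They use the invariance of the strong foliations under the centralizer to show that $\langle f\rangle$ has finite index in $Z(f)$ for accessible partially hyperbolic diffeomorphisms of $\T^3$ homotopic to an HTA.

\subsection{Open questions}

Our open sets lie near specially chosen automorphisms, so the approach does not decide the following.

\begin{que}
For each $n\geq 2$, is the interior of $\mathcal{T}^1(\T^n)$ dense among the Anosov diffeomorphisms of $\T^n$?
\end{que}

\section{Congruence Centralizers of HTAs}

We identify a matrix in $\GL(n,\Z)$ with the automorphism it induces on $\T^n=\R^n/\Z^n$. It is hyperbolic if none of its eigenvalues lies on the unit circle. Let $C(A)$ be the centralizer of $A$ in $\GL(n,\Z)$. We begin with an easy case of a theorem of Adler and Palais \cite{AP}, with its standard proof.

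\begin{lem}\label{l.linear}
Let $A\in\GL(n,\Z)$ be hyperbolic. A homeomorphism of $\T^n$ that fixes $0$ and commutes with $A$ belongs to $C(A)$.
\end{lem}

\begin{proof}
The lift that fixes $0$ has the form $G=B+u$, where $B\in\GL(n,\Z)$, and $u$ is continuous, $\Z^n$-periodic, and zero on $\Z^n$. The maps $GA$ and $AG$ lift the same map and agree at $0$, so they are equal. Restricting to $\Z^n$ gives $BA=AB$, and hence $uA=Au$. Thus $A^ku(x)=u(A^kx)$ is bounded over $k\in\Z$. Since $A$ is hyperbolic, $u(x)=0$.
\end{proof}

Call $L\in\GL(n,\Z)$ \emph{admissible} if it is hyperbolic, has $n$ distinct eigenvalues $\lambda_1,\dots,\lambda_n$, and satisfies $L\equiv I \pmod 3$. Fix corresponding eigenvectors $v_1,\dots,v_n\in\mathbb{C}^n$. Every $B\in C(L)$ is diagonal in this basis, say $Bv_i=\lambda_i(B)v_i$. Let $\Gamma(L)$ be the group of those $B\in C(L)$ such that $B\equiv I\pmod 3$ and, for some real number $t=t(B)$,
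\begin{equation}\label{e.prop}
|\lambda_i(B)|=|\lambda_i|^{t},\qquad i=1,\dots,n.
\end{equation}

\begin{lem}\label{l.cyclic}
If $L$ is admissible, then $\Gamma(L)=\langle A\rangle$ for a matrix $A$ of which $L$ is a positive power. In particular, $A$ is hyperbolic, $A\equiv I\pmod 3$, and $C(A)\subset C(L)$.
\end{lem}

\begin{proof}
The map $t:\Gamma(L)\to\R$ is a homomorphism with $t(L)=1$. The elements with $|t|\leq1$ are diagonal in a fixed basis with bounded eigenvalues. They form a bounded set of integer matrices, hence a finite set. So the image of $t$ is discrete, and therefore infinite cyclic.

If $t(B)=0$, then $E=(B-I)/3$ is a diagonalizable integer matrix whose eigenvalues have modulus at most $2/3$. The integer matrices $E^k$ tend to $0$, so they eventually vanish, and diagonalizability gives $E=0$. Thus $t$ is injective. Take for $A$ the element with the least positive value of $t$.
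\end{proof}

\section{Fixed Points of Perturbations of HTAs}

We use the structural stability of Anosov diffeomorphisms in the following form; see \cite[Section 18.2]{KH}.

\begin{thm}\label{t.stable}
Let $A\in\GL(n,\Z)$ be hyperbolic and let $\delta>0$. There is an open neighbourhood $\U(A)$ of $A$ in $\Diff^1(\T^n)$ such that every $f\in\U(A)$ satisfies $h_ffh_f^{-1}=A$ for a homeomorphism $h_f$ within $C^0$ distance $\delta$ of the identity.
\end{thm}

The value of $\delta$ matters only in Section 5. We take $\U(A)$ so small that the matrix $D_xf-I$ is invertible for all $f\in\U(A)$ and $x\in\T^n$. Let $\U_1(A)$ consist of those $f\in\U(A)$ for which the Jacobian $\det D_pf$ takes distinct values at distinct fixed points $p$.

\begin{lem}\label{l.open}
The set $\U_1(A)$ is open and dense in $\U(A)$.
\end{lem}

\begin{proof}
Each $f\in\U(A)$ has the same finite number of fixed points as $A$. By the implicit function theorem these points, and hence their Jacobians, vary continuously with $f$. This gives openness.

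For density, let $p_1,\dots,p_m$ be the fixed points of $f$. Choose smooth bump functions $\chi_j$ supported in small disjoint balls about the $p_j$, with $\chi_j(p_j)=1$. Put $\sigma(x)=x+\epsilon_j\chi_j(x)(x-p_j)$ on the $j$th ball and $\sigma(x)=x$ elsewhere. For small $\epsilon_j$, the diffeomorphism $f\sigma$ is $C^1$ close to $f$ and has the same fixed points. Its Jacobians there are $(1+\epsilon_j)^n\det D_{p_j}f$, and we can choose the $\epsilon_j$ to make them distinct.
\end{proof}

\begin{lem}\label{l.cong}
Let $A\in\GL(n,\Z)$ be hyperbolic with $A\equiv I\pmod3$. If $f\in\U_1(A)$ and $g\in Z(f)$, then $B=h_fgh_f^{-1}$ belongs to $C(A)$ and $B\equiv I\pmod 3$.
\end{lem}

\begin{proof}
If $f(p)=p$, then $f$ also fixes $g(p)$, and the chain rule applied to $fg=gf$ gives $\det D_{g(p)}f=\det D_pf$. Hence $g(p)=p$. So $B$ commutes with $A$ and fixes every fixed point of $A$. One of these is $0$, so $B\in C(A)$ by Lemma \ref{l.linear}. An integer matrix fixes every point of $\frac13\Z^n/\Z^n$ exactly when it is congruent to $I$ modulo $3$. Since $A$ fixes these points, so does $B$.
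\end{proof}

\section{Proof of Main Theorem}

It remains to find an admissible matrix for which \eqref{e.prop} is automatic. For $n=2,3,4$ respectively, let $q(x)$ be
\[ x^2-(3x+1),\qquad x^3+(3x+1),\qquad x^4+(3x+1)^2. \]
Let $N\in\GL(n,\Z)$ be the companion matrix of $q$, and put $L=I+3N$. Since $q(N)=0$, either $L$ or $L^2$ equals $\pm N^n$, so $L\in\GL(n,\Z)$.

The eigenvalues of $L$ are the numbers $1+3z$ with $q(z)=0$. If $|1+3z|=1$, then $q(z)=0$ gives $|z|=1$, whence $|1+3z|\geq2$, a contradiction. So $L$ is hyperbolic. As $|\det L|=1$, it has eigenvalues $\lambda_1,\lambda_2$ with $|\lambda_1|<1<|\lambda_2|$. The cubic has positive derivative on $\R$, so it has a pair of nonreal roots, and the quartic has no real root. In all three cases, therefore, the eigenvalues of $L$ are distinct, and each is $\lambda_1$, $\lambda_2$, or the complex conjugate of one of them. In particular, $L$ is admissible.

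We claim that every $B\in C(L)$ satisfies \eqref{e.prop}. Define $t$ by $|\lambda_1(B)|=|\lambda_1|^t$. Because $B$ is real, the ratio $|\lambda_i(B)|/|\lambda_i|^t$ is the same for complex conjugate eigenvalues of $L$. So it is $1$ for the eigenvalues inside the unit circle, and it takes a single value for those outside. The product of all $n$ ratios is $|\det B|/|\det L|^t=1$, so this value is $1$ as well.

Now let $A$ be the generator of $\Gamma(L)$ from Lemma \ref{l.cyclic}, let $f\in\U_1(A)$, and let $g\in Z(f)$. By Lemma \ref{l.cong}, $B=h_fgh_f^{-1}$ lies in $C(A)\subset C(L)$ and is congruent to $I$ modulo $3$. By the claim, $B\in\Gamma(L)$. Hence $B=A^k$ for some $k\in\Z$, that is, $g=f^k$. Thus $\mathcal{T}^1(\T^n)$ contains $\U_1(A)$, which is open and nonempty by Lemma \ref{l.open}. This proves Theorem \ref{t.main}. \qed

\section{Extension of the Approach to Higher Dimensions}

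When $n\geq5$, condition \eqref{e.prop} is no longer automatic. To prove Theorem \ref{t.high} we obtain it from the dynamics instead. Let $N\in\GL(n,\Z)$ be the companion matrix of
\[ q(x)=x(x-3)(x-6)\cdots(x-3(n-1))-1. \]
For $0\leq j<n$, the product $q+1$ has opposite signs at $3j-1$ and $3j+1$, and modulus at least $2$ at both. So $q$ has a root between them. Also $q(x)\equiv x^n-1\pmod 3$. Hence $L=N^n$ is admissible, with real eigenvalues of distinct moduli, exactly one of which lies inside the unit circle.

Let $A$ be given by Lemma \ref{l.cyclic}. We take the $v_i$ real, and order them so that the real numbers $\alpha_i=\lambda_i(A)$ satisfy
\[ |\alpha_1|<1<|\alpha_2|<\dots<|\alpha_n|. \]
For $x\in\R^n$ write $x=\sum x_iv_i$ and $|x|=\max|x_i|$.

For $f\in\U(A)$, let $F=A+\varphi$ and $H$ be the lifts of $f$ and $h_f$ that are uniformly close to $A$ and to the identity. When $\delta$ and $\U(A)$ are small, $HF-AH$ is small and takes values in $\Z^n$, so $HF=AH$. Thus $o=H^{-1}(0)$ is the only fixed point of $F$, and it varies continuously with $f$ by the implicit function theorem. Since $H-\mathrm{id}$ is bounded, for $i\geq2$ we have
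\begin{equation}\label{e.series}
H(x)_i=\lim_{k\to\infty}\alpha_i^{-k}(F^kx)_i=x_i+\sum_{k\geq0}\alpha_i^{-k-1}\varphi(F^kx)_i .
\end{equation}
The series converges uniformly, so $H(x)_i$ is continuous in $(f,x)$.

Fix $\rho$ with $|\alpha_{n-1}|<\rho<|\alpha_n|$. The strong unstable manifold of $o$ is
\[ W_f=\Big\{x\in\R^n:\ \sup_{k\geq0}\rho^k|F^{-k}x-o|<\infty\Big\}. \]
The next lemma is a case of the strong unstable manifold theorem \cite[Section 5]{HPS}. We recall its proof by Perron's method.

\begin{lem}\label{l.curve}
If $\U(A)$ is small enough, then there are homeomorphisms $w_f:\R\to W_f$ such that $w_f(s)$ is continuous in $(f,s)$.
\end{lem}

\begin{proof}
Put $\psi(y)=\varphi(o+y)-\varphi(o)$. A sequence $(o+y^k)_{k\geq0}$ is a backward orbit of $F$ with $y^0_n=s$ exactly when, for all $k\geq0$ and $i<n$,
\begin{gather*}
y^0_n=s,\qquad y^{k+1}_n=\alpha_n^{-1}\big(y^k_n-\psi(y^{k+1})_n\big),\\
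y^k_i=\alpha_iy^{k+1}_i+\psi(y^{k+1})_i .
\end{gather*}
The right-hand sides define a self-map of the Banach space of sequences with norm $\sup_k\rho^k|y^k|$. If $\|D\varphi\|\leq\eta$ everywhere, its Lipschitz constant is at most
\[ \max\big\{(\rho+\eta)/|\alpha_n|,\ (|\alpha_{n-1}|+\eta)/\rho\big\}, \]
which is less than $1$ for small $\eta$. This contraction depends continuously on $(f,s)$, because $\psi(0)=0$ and $D\psi$ varies continuously with $f$ in the uniform norm. So its unique fixed point does too. Then $w_f(s)=o+y^0$ is a continuous bijection onto $W_f$, with inverse $x\mapsto(x-o)_n$.
\end{proof}

Let $\mathcal V$ be the set of $f\in\U(A)$ for which the curve $H(W_f)$ contains a point $z$ with $z_i\neq0$ for all $i\geq2$.

\begin{lem}\label{l.bent}
The set $\mathcal V$ is open and nonempty.
\end{lem}

\begin{proof}
Openness follows from \eqref{e.series} and Lemma \ref{l.curve}. Choose $K\geq1$ with $\sum_{k>K}|\alpha_2|^{-k}<1$, and let $p$ be the image of $v_n$ in $\T^n$. The backward $A$-orbit of $p$ tends to $0$ without reaching it. So $p$ is not periodic, and it lies outside the compact set
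\[ S=\{0\}\cup\{A^kp:\ k\leq K,\ k\neq0\}. \]
Take a smooth $\chi:\T^n\to[0,1]$ that vanishes near $S$ and has $\chi(p)=1$. Regard it as a periodic function on $\R^n$, and set
\[ F(x)=Ax+\epsilon\chi(x)(v_2+\dots+v_{n-1}). \]
For small $\epsilon>0$ this induces some $f\in\U(A)$, and $\chi(F^kv_n)=0$ for $1\leq k\leq K$. Moreover $o=0$ and $F^{-k}v_n=\alpha_n^{-k}v_n$ for $k\geq0$, so $v_n\in W_f$. By \eqref{e.series}, the point $z=H(v_n)$ has $z_n=1$ and
\[ z_i=\epsilon\alpha_i^{-1}\Big(1+\sum_{k>K}\alpha_i^{-k}\chi(F^kv_n)\Big)\neq0,\qquad 2\leq i<n. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.high}]
By Lemmas \ref{l.open} and \ref{l.bent}, the set $\mathcal V\cap\U_1(A)$ is open and nonempty. Let $f$ belong to it, and let $z$ be as in the definition of $\mathcal V$. By Lemma \ref{l.cong}, $\Lambda=h_fZ(f)h_f^{-1}$ is a subgroup of $C(A)$ that contains $A$ and whose elements are congruent to $I$ modulo $3$.

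Let $P\in\Lambda$. The map $H^{-1}PH$ fixes $o$ and commutes with $F$. It lifts a $C^1$ diffeomorphism of $\T^n$, so it is bi-Lipschitz, and therefore it maps $W_f$ onto itself. Thus $P^2$ restricts to an orientation preserving homeomorphism of the topological line $H(W_f)$ that fixes $0$. One of $P^2$ and $P^{-2}$ then maps the arc from $0$ to $z$ into itself, and the forward orbit of $z$ under that matrix is bounded. Since $z_i\neq0$ for $i\geq 2$, the numbers $|\lambda_2(P)|,\dots,|\lambda_n(P)|$ are either all at most $1$ or all at least $1$.

Now let $B\in\Lambda$ and write $|\lambda_i(B)|=|\alpha_i|^{t_i}$. Suppose that $t_i<t_j$ for some $i,j\geq2$. Choose integers $a$ and $b>0$ with $t_i<a/b<t_j$. Then $P=B^bA^{-a}\in\Lambda$ has $|\lambda_i(P)|<1<|\lambda_j(P)|$, which we have just excluded. So $t_2=\dots=t_n$, and $|\det B|=|\det A|=1$ gives $t_1=t_2$. Since $A$ satisfies \eqref{e.prop}, so does $B$. Hence $\Lambda\subset\Gamma(L)=\langle A\rangle$, and $Z(f)=\langle f\rangle$.
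\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} R. L. Adler and R. Palais, \emph{Homeomorphic conjugacy of automorphisms on the torus}, Proc. Amer. Math. Soc. \textbf{16} (1965), 1222--1225.

\bibitem{BF} L. Bakker and T. Fisher, \emph{Open sets of diffeomorphisms with trivial centralizer in the $C^1$ topology}, arXiv:1405.1492 (2014).

\bibitem{BCVW} C. Bonatti, S. Crovisier, G. M. Vago, and A. Wilkinson, \emph{Local density of diffeomorphisms with large centralizers}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 925--954.

\bibitem{BCW} C. Bonatti, S. Crovisier, and A. Wilkinson, \emph{The $C^1$ generic diffeomorphism has trivial centralizer}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{109} (2009), 185--244.

\bibitem{GSXZ} S. Gan, Y. Shi, D. Xu, and J. Zhang, \emph{Centralizers of derived-from-Anosov systems on $\T^3$: rigidity versus triviality}, arXiv:2006.00450 (2020).

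\bibitem{HPS} M. W. Hirsch, C. C. Pugh, and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Kop} N. Kopell, \emph{Commuting diffeomorphisms}, in Global Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 165--184.

\bibitem{Min} H. Minkowski, \emph{Zur Theorie der positiven quadratischen Formen}, J. Reine Angew. Math. \textbf{101} (1887), 196--202.

\bibitem{PY} J. Palis and J.-C. Yoccoz, \emph{Centralizers of Anosov diffeomorphisms on tori}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{22} (1989), 99--108.

\bibitem{RV} J. Rocha and P. Varandas, \emph{The centralizer of $C^r$-generic diffeomorphisms at hyperbolic basic sets is trivial}, Proc. Amer. Math. Soc. \textbf{146} (2018), 247--260.

\bibitem{Sma} S. Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer \textbf{20} (1998), no. 2, 7--15.

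\end{thebibliography}

\end{document}
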